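\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\esf}{\mathsf{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Principal minors and\\[2mm] chains of hyperdeterminants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give explicit polynomial equations which characterise, for every $n$, the lists of principal minors of arbitrary complex $n\times n$ matrices. They consist of the known equations for $n=4$ and a single family of binomial relations between sextic polynomials derived from Cayley's hyperdeterminant. The proof treats the generating polynomial of the minors as a $\tau$-function of the integrable $M$-system and reduces the problem to a consistent choice of square roots of hyperdeterminants. We also show that, for $n\geq5$, the least degree in which the variety of principal minors can be cut out lies between $n-1$ and $60n$. In particular, the conjecture of Lin and Sturmfels that degree 12 always suffices fails for every $n\geq13$.
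\end{abstract}

\section{Introduction}

The relations between the $2^n$ principal minors of an $n\times n$ matrix are a classical subject which goes back to MacMahon, Muir and Nanson (see \cite{Nanson97} and the account in \cite{LinSturmfels09}). The task of finding necessary and sufficient conditions for $2^n$ numbers to be such minors is now known as the {\em principal minor assignment problem} \cite{HoltzSchneider02}. For complex symmetric matrices, Holtz and Sturmfels \cite{HoltzSturmfels07} derived quartic relations from Cayley's $2\times2\times2$ hyperdeterminant, and Oeding \cite{Oeding11} proved that these are sufficient. Al Ahmadieh and Vinzant extended this result to unique factorisation domains \cite{AV21} and characterised the Hermitian case by inequalities and equations of degree 12 \cite{AV22}.

Much less is known for general matrices. Lin and Sturmfels \cite{LinSturmfels09} showed that the variety $\calV_4$ of principal minors of $4\times4$ matrices is defined by equations of degree 12 (see also \cite{BorodinRains05}). They conjectured that the corresponding variety $\calV_n$ is cut out, as a set, by equations of degree 12 for all $n$. Al Ahmadieh and Vinzant \cite{AV22} proved that the orbits of finitely many equations under the natural symmetry groups cannot serve for all $n$. Their theorem does not give a lower bound on the degree, since it allows for infinitely many inequivalent equations of one degree. The matrices which share a given list of principal minors are now well understood \cite{Loewy86,AlAhmadieh23,CGGR24}. Recently, Aravind et al.\ \cite{ACGGRS26} found an efficient algorithm which reconstructs a matrix from its minors. After a generic change of base point, it uses only minors of order at most four. These works do not provide equations for $\calV_n$ if $n\geq5$, and we know of no earlier explicit system which is valid for all $n$.

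Our approach comes from the work of Bobenko and Schief on line and circle complexes \cite{BobenkoSchief15a,BobenkoSchief15b}. There, principal minors are the values of the $\tau$-function of an integrable evolution of matrices, the {\em $M$-system}. In the symmetric case, the $\tau$-function obeys the discrete CKP equation, that is, its hyperdeterminant vanishes. The key observation which we take from \cite{BobenkoSchief15b} is that the $\tau$-function determines the matrix only up to the signs of certain square roots, whereas the $M$-system propagates these signs consistently in all directions. We apply this idea without any symmetry assumption. The hyperdeterminants then no longer vanish. Instead, they are the very quantities whose square roots have to be chosen, and the $M$-system prescribes the ratios of neighbouring roots. The product of these ratios along a closed chain must be 1, which leads to the {\em chain equations} (\ref{chain}).

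The main result, Theorem \ref{main}, states that the equations for $n=4$ and the chain equations of length at most $10n$ cut out $\calV_n$. No genericity assumption is made. We then show that odd cycles obstruct any description in low degree. Thus, if $D(n)$ denotes the least $d$ such that $\calV_n$ is the common zero set of polynomials of degree at most $d$, then
\begin{equation}
  n-1\leq D(n)\leq 60n,\qquad n\geq5
\end{equation}
(Theorem \ref{degree}). For instance, let $n=13$ and take indices modulo 13. The numbers
\begin{equation}\label{thirteen}
  A_\emptyset=1,\quad A_{\{i\}}=2,\quad A_{\{i,i+1\}}=13,\quad A_I=0\ \mbox{ otherwise}
\end{equation}
satisfy every relation of degree at most 12 between principal minors, but they are not the principal minors of any matrix.

The combinatorial part of the proof is modelled on Gallai's theory of transitive orientations of graphs \cite{Gallai67,Golumbic80} and its extension to edge-coloured graphs \cite{EHR99}. The relevance of this theory to matrices with equal principal minors is known (see \cite{CGGR24} and references therein). The modules used below play the role of the {\em cuts} in \cite{Loewy86,CGGR24,ACGGRS26}, and our use of Rayleigh differences follows \cite{AV21,AV22}.

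\section{\boldmath Principal minors and the $M$-system}

In this section, we fix the terminology and derive the form of the $M$-system which is needed later.

\subsection{Determinantal polynomials}

A polynomial is {\em multi-affine} if it has degree at most one in each variable. We identify a multi-affine polynomial in $n$ variables with its vector of coefficients in $\C^{2^n}$.

\begin{definition}
A multi-affine polynomial $\tau$ in $n$ variables is {\em determinantal} if
\begin{equation}\label{det}
  \tau=\det(\Asf+\Bsf X),
\end{equation}
where $\Asf,\Bsf$ are complex $n\times n$ matrices and $X$ is the diagonal matrix of the variables. The set of these polynomials is denoted by $\calV_n$.
\end{definition}

The set $\calV_n$ is the cone over the projective variety studied in \cite{LinSturmfels09}. If $\tau(0)=1$ then $\tau=\det(1+\Asf^{-1}\Bsf X)$. Hence, numbers $A_I$ with $A_\emptyset=1$ are the principal minors of a matrix if and only if
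\begin{equation}\label{generating}
  \sum_I A_I\prod_{i\in I}x_i\in\calV_n.
\end{equation}
The class of determinantal polynomials is preserved by translations and scalings of the variables and by constant factors. Block-diagonal matrices show that it is also preserved by products in disjoint sets of variables and by the addition of unused variables. Finally, we may assign a value to a variable. Indeed, the corresponding column in (\ref{det}) becomes constant, and row operations followed by an expansion along this column reduce the size of the matrices by one.

The only external result on which we rely is the following.

\begin{theorem}[{Lin and Sturmfels \cite[Theorem 3 and Section 4]{LinSturmfels09}}]\label{LS}
The set $\calV_4\subset\C^{16}$ is the common zero set of 718 explicit homogeneous polynomials of degree 12.
\end{theorem}

For $n\geq4$, we call $\tau$ {\em locally determinantal} if every assignment of values to all but four of the variables produces an element of $\calV_4$. This property amounts to a system of equations of degree 12 for the coefficients of $\tau$. One regards $\tau$ as a polynomial in four of the variables, inserts its 16 coefficients into the polynomials of Theorem \ref{LS} and requires that the results vanish identically in the other variables.

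\subsection{\boldmath The continuous $M$-system}

We single out one variable, the {\em root}, and denote it by $x_0$. The others are labelled by a set $U$ of $n-1$ positive integers. Subscripts on the letters $\tau,P,Q,\phi$ stand for partial derivatives, while all other subscripts are labels. We write
\begin{equation}\label{PQ}
  \tau=x_0P+Q,\qquad \phi=\frac{Q}{P},\qquad w_i=PQ_i-QP_i=P^2\phi_i,\quad i\in U,
\end{equation}
where $P$ and $Q$ are independent of $x_0$. We call $\tau$ {\em non-degenerate} if neither $P$ nor any $w_i$ vanishes identically.

An irreducible polynomial which involves all of its variables is non-degenerate. Indeed, $P\neq0$ and $Q$ are then coprime, so that $w_i=0$ would imply that $P$ divides $P_i$. This forces $P_i=Q_i=0$.

Let $\calC$ be a constant matrix indexed by $\{0\}\cup U$ and let $a\in\C^U$. We set
\begin{equation}
  Y=\diag\big(0,(x_i-a_i)_{i\in U}\big),\qquad \calM=(M^{ij})=(1+\calC Y)^{-1}\calC.
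\end{equation}
Differentiation yields
\begin{equation}\label{Msystem}
  \partial_kM^{ij}=-M^{ik}M^{kj},\qquad i,j\in\{0\}\cup U,\quad k\in U,
\end{equation}
which is a form of the classical Darboux system. A finite step $x_k\to x_k+h$ replaces $M^{ij}$ by $M^{ij}-M^{ik}M^{kj}/(M^{kk}+h^{-1})$, so that the discrete $M$-system of \cite{BobenkoSchief15a,BobenkoSchief15b} is the limit $h\to\infty$.

\begin{lemma}\label{param}
The determinantal polynomials with $P(a)\neq0$ are precisely the polynomials $\tau=P(x_0+\phi)$ given by
\begin{equation}\label{tauM}
  P=c\det(1+\calC Y),\qquad \phi=-M^{00},
\end{equation}
where $\calC$ is arbitrary and $c\neq0$.
\end{lemma}

\begin{proof}
Let $\esf_i$ be the unit vectors. In (\ref{det}), the matrix with columns $\Bsf\esf_0$ and $(\Asf+a_i\Bsf)\esf_i$, $i\in U$, has determinant $P(a)$. Multiplication by its inverse transforms $\Asf+\Bsf X$ into a matrix with columns
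\[
  x_0\esf_0-\calC\esf_0,\qquad \esf_i+(x_i-a_i)\calC\esf_i
\]
for some $\calC$, and every $\calC$ occurs. This matrix is obtained from $1+\calC Y$ by replacing its zeroth column, which is $\esf_0$. By Cramer's rule, its determinant is $\det(1+\calC Y)(x_0-M^{00})$.
\end{proof}

\subsection{Gauge-invariant variables}

The relations (\ref{Msystem}) and (\ref{tauM}) imply that $P_k=M^{kk}P$ and $\phi_k=M^{0k}M^{k0}$. In the non-degenerate case, we may therefore introduce
\begin{equation}
  b_{ij}=\frac{M^{ij}}{M^{i0}M^{0j}},\qquad \delta_k=\frac{1}{\phi_k}\,\partial_k,\qquad i,j,k\in U.
\end{equation}
The functions $b_{ij}$ are unchanged if $\calC$ is conjugated by a diagonal matrix. In these terms, (\ref{Msystem}) gives
\begin{gather}
  \partial_kP=\phi_kb_{kk}P,\qquad \partial_k\phi=\phi_k,\qquad
  \partial_k\phi_i=-\phi_i\phi_k(b_{ik}+b_{ki}),\label{linear}\\
  \delta_kb_{ij}=b_{ij}^2-(b_{ij}-b_{ik})(b_{ij}-b_{kj})\label{darboux}
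\end{gather}
for all $i,j,k\in U$, distinct or not. This system prescribes all first derivatives of the unknowns $P,\phi,\phi_i,b_{ij}$. Hence, a holomorphic solution is determined by its value at one point.

\section{Hyperdeterminants and the chain equations}

We now reverse the point of view. Given a non-degenerate multi-affine polynomial $\tau$, we attempt to construct a solution of (\ref{linear}), (\ref{darboux}).

\subsection{Coherent orientations}

For distinct $i,j\in U$, we define
\begin{equation}\label{tp}
  t_{ij}=-\frac{\partial_i\partial_j\phi}{\phi_i\phi_j},\qquad
  p_{ij}=-\frac{\partial_i\partial_j\log P}{\phi_i\phi_j}.
\end{equation}
If $\tau$ is determinantal then $t_{ij}=b_{ij}+b_{ji}$, and $\partial_i\partial_j\log P=-M^{ij}M^{ji}$ shows that $p_{ij}=b_{ij}b_{ji}$. Thus, $b_{ij}$ and $b_{ji}$ have to be the two solutions of
\begin{equation}\label{quadratic}
  b^2-t_{ij}b+p_{ij}=0.
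\end{equation}
For any non-degenerate $\tau$, this equation is encoded in the Rayleigh difference
\begin{equation}\label{rayleigh}
  \tau_i\tau_j-\tau\tau_{ij}=-\tau^2\partial_i\partial_j\log\tau
  =P^2\phi_i\phi_j(1+t_{ij}z+p_{ij}z^2),\qquad z=x_0+\phi.
\end{equation}
The discriminant of (\ref{rayleigh}) with respect to $x_0$ is
\begin{equation}\label{hyperdet}
  H_{ij}=(PQ_{ij}+QP_{ij}-P_iQ_j-P_jQ_i)^2-4(PP_{ij}-P_iP_j)(QQ_{ij}-Q_iQ_j).
\end{equation}
This is Cayley's hyperdeterminant of $\tau$ with respect to $x_0,x_i,x_j$. By (\ref{rayleigh}),
\begin{equation}\label{disc}
  H_{ij}=P^4\phi_i^2\phi_j^2(t_{ij}^2-4p_{ij}).
\end{equation}

We fix a polydisc $\Omega\subset\C^U$ which avoids the zeros of $P$, of the $w_i$ and of those $H_{ij}$ which do not vanish identically. The two solutions of (\ref{quadratic}) are holomorphic on $\Omega$, and they are either identical or distinct at every point. From now on, the symbols $=$ and $\neq$ refer to the ring of holomorphic functions on $\Omega$, which has no zero divisors.

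\begin{definition}
Subsets of $U$ with two or three elements are called {\em edges} or {\em triangles} respectively. The {\em colour} $\chi_{ij}$ of an edge $ij$ is the unordered pair of solutions of (\ref{quadratic}). The edge is {\em chiral} if these are distinct, that is, if $H_{ij}\neq0$. An {\em orientation} of a subset $W\subset U$ is a labelling of the two solutions as $b_{ij}$ and $b_{ji}$ for each edge $ij\subset W$. It is {\em coherent} if (\ref{darboux}) holds for all distinct $i,j,k\in W$.
\end{definition}

Coherence is a condition on the triangles of $W$. It is preserved by the simultaneous reversal $b_{ij}\leftrightarrow b_{ji}$ of all edges. Moreover, we always have
\begin{equation}\label{riccati}
  \delta_ib=\delta_jb=b^2\qquad\mbox{for }b\in\chi_{ij}.
\end{equation}
Indeed, if $b\neq0$ then $x_0=-\phi-1/b$ is a zero of (\ref{rayleigh}). The latter is a non-zero polynomial in $x_0$ which is independent of $x_i$ and $x_j$ since $\tau$ is multi-affine. Hence, $\phi+1/b$ is independent of $x_i$ and $x_j$, which is (\ref{riccati}).

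The following theorem expresses the consistency of the $M$-system. It may be compared with the sufficiency of minors of order four in \cite{ACGGRS26}, where, however, a matrix is assumed to exist.

\begin{theorem}\label{integration}
A non-degenerate polynomial $\tau$ is determinantal if and only if $U$ has a coherent orientation. If $\tau$ is non-degenerate and locally determinantal then every triangle has a coherent orientation.
\end{theorem}

\begin{proof}
Section 2.3 provides a coherent orientation if $\tau$ is determinantal. Conversely, given a coherent orientation, we set $b_{ii}=P_i/(P\phi_i)$ and verify (\ref{linear}) and (\ref{darboux}) for all indices.

The first two equations in (\ref{linear}) are definitions, and the third is (\ref{tp}) if $k\neq i$. If $k=i$, it follows from $\phi_i=w_i/P^2$ and $\partial_iw_i=0$. Equation (\ref{darboux}) holds for distinct indices by assumption and reduces to (\ref{riccati}) if $i\neq j$ and $k\in\{i,j\}$. For $i=j$, it reads
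\[
  \delta_kb_{ii}=t_{ik}b_{ii}-p_{ik}\quad(k\neq i),\qquad \delta_ib_{ii}=b_{ii}^2.
\]
The first relation follows from (\ref{tp}). The second follows from $b_{ii}=PP_i/w_i$ and $P_{ii}=\partial_iw_i=0$.

Now, choose $a\in\Omega$ and apply Lemma \ref{param} with $c=P(a)$ and
\[
  \calC^{00}=-\phi(a),\quad \calC^{i0}=1,\quad \calC^{0j}=\phi_j(a),\quad \calC^{ij}=b_{ij}(a)\phi_j(a).
\]
The resulting determinantal polynomial gives a solution of (\ref{linear}), (\ref{darboux}) with the same value at $a$. The two solutions coincide and, hence, so do the two polynomials.

Finally, let $\tau$ be locally determinantal and consider a triangle $ijk$ and a point $a\in\Omega$. Setting $x_l=a_l$ for $l\neq0,i,j,k$ produces a non-degenerate determinantal polynomial. Accordingly, one of the at most eight orientations of the triangle satisfies the six equations (\ref{darboux}) on the corresponding slice of $\Omega$ and, in particular, at $a$. Thus, $\Omega$ is the union of at most eight analytic subsets, one for each orientation. One of them must be all of $\Omega$.
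\end{proof}

\subsection{The transport of square roots}

For any orientation, (\ref{disc}) shows that
\begin{equation}
  s_{ij}=P^2\phi_i\phi_j(b_{ij}-b_{ji})=-s_{ji}
\end{equation}
is a square root of $H_{ij}$. For an edge $e=ij$, we put $s(e)=\sgn(j-i)s_{ij}$. An orientation is then the same as a choice of a holomorphic square root $s(e)$ for each edge.

Suppose that the triangle $ijk$ is oriented coherently. If we differentiate $s_{ij}/w_i=\phi_j(b_{ij}-b_{ji})$ by means of (\ref{linear}) and (\ref{darboux}) then we find that
\begin{equation}\label{transport}
  \partial_k\!\left(\frac{s_{ij}}{w_i}\right)=\phi_j\phi_k\Lambda_i=\partial_j\!\left(\frac{s_{ik}}{w_i}\right),
\end{equation}
where the quantity
\begin{equation}\label{Lambda}
  \Lambda_i=(b_{ij}-b_{kj})(b_{ik}-b_{jk})-(b_{ji}-b_{jk})(b_{ki}-b_{kj})
\end{equation}
attached to the vertex $i$ of the triangle is symmetric in $j$ and $k$. This suggests introducing the polynomials
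\begin{equation}\label{sextic}
  N(e,e')=\sgn(j-i)\,\big(w_i\,\partial_kH_{ij}-2H_{ij}\,\partial_kw_i\big),\qquad e=ij,\quad e'=ik
\end{equation}
for distinct $i,j,k\in U$. They are defined for every multi-affine $\tau$, degenerate or not, and are homogeneous of degree 6 in its coefficients. The expression in brackets equals $w_i^3\partial_k(s_{ij}^2/w_i^2)$. Hence, on a coherently oriented triangle,
\begin{equation}\label{Ns}
  N(e,e')=\lambda\,s(e),\qquad N(e',e)=\lambda\,s(e'),\qquad \lambda=2w_i^2\phi_j\phi_k\Lambda_i.
\end{equation}

\begin{definition}
A {\em closed chain} of length $L$ is a sequence of edges $e_0,e_1,\ldots,e_L=e_0$ in which consecutive edges have exactly one vertex in common. The associated {\em chain equation} is
\begin{equation}\label{chain}
  \prod_{l=1}^LN(e_{l-1},e_l)=\prod_{l=1}^LN(e_l,e_{l-1}),
\end{equation}
regarded as an identity in the variables $x_i$.
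\end{definition}

Comparison of coefficients turns (\ref{chain}) into homogeneous equations of degree $6L$ for the coefficients of $\tau$. In form, (\ref{chain}) is Kolmogorov's cycle condition for reversible Markov chains \cite{Kelly79}. We can now state the main result.

\begin{theorem}\label{main}
A multi-affine polynomial $\tau$ in $n\geq4$ variables is determinantal if and only if
\begin{itemize}
\item[(i)] it satisfies the equations of degree 12 which express that it is locally determinantal, and
\item[(ii)] for each choice of the root, it satisfies the chain equations (\ref{chain}) of length at most $10n$.
\end{itemize}
\end{theorem}

The necessity of (i) was noted in Section 2.1. If $\tau$ is determinantal and non-degenerate then (\ref{chain}) follows from (\ref{Ns}), since the same factors $\lambda$ and $s(e_l)$ appear on both sides. Non-degeneracy is a non-empty Zariski open condition on the pairs $(\Asf,\Bsf)$, so that (\ref{chain}) holds on all of $\calV_n$. Sufficiency is established in the next section.

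\section{The combinatorics of coherent orientations}

In Sections 4.1--4.4, we assume that $\tau$ is non-degenerate and locally determinantal. Each triangle may then be oriented coherently, and the problem is to do this for all triangles at once.

\subsection{Triangles}

Two edges $e=ij$ and $e'=ik$ are said to be {\em linked} if $N(e,e')\neq0$. Consider any coherent orientation of the triangle $ijk$. If $\Lambda_i\neq0$ then (\ref{transport}) implies that $s_{ij}\neq0$ and $s_{ik}\neq0$. By (\ref{Ns}), the two edges are therefore linked if and only if $\Lambda_i\neq0$. In particular, being linked is a symmetric relation, and linked edges are chiral. Furthermore, every coherent orientation obeys the {\em link relations}
\begin{equation}\label{link}
  s(e')=\frac{N(e',e)}{N(e,e')}\,s(e)\qquad\mbox{for linked edges }e,e'.
\end{equation}
It follows that (\ref{link}) maps the two possible values of $s(e)$ bijectively to the two possible values of $s(e')$.

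We say that a vertex $i$ {\em splits} an edge $jk$ not containing it if $\chi_{ij}\neq\chi_{ik}$. An oriented triangle is {\em cyclic} if
\begin{equation}
  b_{ij}=b_{jk}=b_{ki}\neq b_{ji}=b_{kj}=b_{ik}.
\end{equation}
Thus, a cyclic triangle is monochromatic and its edges are chiral.

\begin{lemma}\label{triangle}
Let $ijk$ be a triangle.
\begin{itemize}
\item[(a)] If $i$ does not split $jk$ then every orientation with $b_{ij}=b_{ik}$ is coherent. If, in addition, the triangle is not monochromatic then there are no other coherent orientations.
\item[(b)] The edge $jk$ is linked to at least one of $ij,ik$ if and only if it is chiral and split by $i$.
\item[(c)] If $\chi_{ij}=\chi_{ik}\neq\chi_{jk}$ and $ij$ is chiral then $ij$ and $ik$ are linked.
\item[(d)] If $\chi_{ij}=\chi_{ik}\neq\chi_{jk}$ and $jk$ is chiral then no edge of $U$ through $i$ has the colour $\chi_{jk}$.
\item[(e)] An orientation of the triangle which obeys the link relations is coherent or cyclic.
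\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that a coherent orientation has $b_{ij}\neq b_{ik}$. Since $\chi_{ij}=\chi_{ik}$, we also have $b_{ji}\neq b_{ki}$, and (\ref{riccati}) applied to the edge $ik$ gives $\delta_kb_{ij}=b_{ij}^2$ and $\delta_kb_{ji}=b_{ji}^2$. Hence, (\ref{darboux}) becomes
\[
  (b_{ij}-b_{ik})(b_{ij}-b_{kj})=0,\qquad (b_{ji}-b_{jk})(b_{ji}-b_{ki})=0.
\]
Thus, $b_{kj}=b_{ij}$ and $b_{jk}=b_{ji}$, and the triangle is monochromatic. This proves the second assertion.

Now, let $b_{ij}=b_{ik}=\gamma$, so that $b_{ji}=b_{ki}=\gamma'$. The four equations (\ref{darboux}) in the directions $j$ and $k$ reduce to (\ref{riccati}). The two equations in the direction $i$ are
\begin{equation}\label{mu}
  \delta_i\mu=\mu^2-(\mu-\gamma)(\mu-\gamma'),\qquad \mu\in\chi_{jk},
\end{equation}
and depend on the colours only. In the monochromatic case, they hold by (\ref{riccati}). Otherwise, they hold because a coherent orientation exists and, as just shown, is of the present type.

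(b) If $i$ does not split $jk$ then the coherent orientations in (a) have $\Lambda_j=\Lambda_k=0$, so that $jk$ is linked to neither edge. For the converse, we choose a coherent orientation and use the identity
\begin{equation}\label{sum}
  \Lambda_j+\Lambda_k=(b_{jk}-b_{kj})(t_{ij}-t_{ik}),
\end{equation}
which is obtained by expanding (\ref{Lambda}). If $jk$ is chiral and linked to neither edge then (\ref{sum}) gives $b_{ij}+b_{ji}=b_{ik}+b_{ki}$. Application of $\delta_i$ yields $b_{ij}^2+b_{ji}^2=b_{ik}^2+b_{ki}^2$. Hence, $\chi_{ij}=\chi_{ik}$.

(c) By (b), the edge $ij$ is linked to another edge of the triangle, while $jk$ is not.

(d) If such an edge existed then (\ref{riccati}) would give $\delta_i\mu=\mu^2$ for both $\mu\in\chi_{jk}$. By (\ref{mu}), these two distinct functions would belong to $\{\gamma,\gamma'\}$, so that $\chi_{jk}=\chi_{ij}$.

(e) A monochromatic triangle which is not cyclic has a vertex $i$ with $b_{ij}=b_{ik}$, and (a) applies. In the other cases, we compare the given orientation with a coherent one. By (\ref{link}), the two agree either on both or on neither of two linked edges. If there are exactly two colours, say $\chi_{ij}=\chi_{ik}\neq\chi_{jk}$, then $ij$ and $ik$ are either linked or not chiral. In both cases, the relation $b_{ij}=b_{ik}$ carries over from the coherent orientation, and (a) applies. If there are three colours then, by (b), each chiral edge is linked to another one, so that the chiral edges are connected by links. The given orientation is then the coherent one or its reversal.
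\end{proof}

\subsection{Modules}

A subset $S\subset W$ is a {\em module} of $W$ if, for each $i\in W\setminus S$, the colour $\chi_{ik}$ is independent of $k\in S$. The set $W$ is {\em prime} if it has no module with $2\leq|S|<|W|$.

\begin{lemma}\label{module}
A minimal subset $W\subset U$ without a coherent orientation is prime.
\end{lemma}

\begin{proof}
Suppose that $S$ is a module with $2\leq|S|<|W|$ and fix $h\in S$. By minimality, $S$ and $(W\setminus S)\cup\{h\}$ have coherent orientations. We combine them by setting
\[
  b_{ik}=b_{ih},\quad b_{ki}=b_{hi},\qquad i\in W\setminus S,\quad k\in S.
\]
Triangles with exactly two vertices in $S$ are coherent by Lemma \ref{triangle}(a). It remains to consider triangles $ijk$ with $i,j\notin S$ and $k\in S$. Their equations in the directions $i$ and $j$ coincide with those of the coherent triangle $ijh$. The same is true in the direction $k$ provided that $\delta_kb=\delta_hb$ for $b\in\chi_{ij}$.

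Let $(\theta,F)$ stand for $(t,\phi)$ or $(p,\log P)$. Differentiation of (\ref{tp}) gives
\[
  \delta_k\theta_{ij}-(t_{ik}+t_{jk})\theta_{ij}
  =-\frac{\partial_i\partial_j\partial_kF}{\phi_i\phi_j\phi_k}
  =\delta_j\theta_{ik}-(t_{ij}+t_{jk})\theta_{ik}.
\]
Since $S$ is a module, it follows that $\delta_k\theta_{ij}$ is independent of $k\in S$. Thus, the derivation $\delta_k-\delta_h$ annihilates the coefficients of (\ref{quadratic}), and $(2b-t_{ij})(\delta_k-\delta_h)b=0$. If $2b\neq t_{ij}$, this gives $\delta_kb=\delta_hb$. If $2b=t_{ij}$, the same conclusion is immediate. Hence, $W$ has a coherent orientation, which is a contradiction.
\end{proof}

\subsection{The link graph}

The {\em link graph} of $W$ has the chiral edges of $W$ as its nodes, and two nodes are joined if they are linked. Paths and distances refer to this graph. Although its number of nodes may be quadratic in $|W|$, its diameter turns out to be at most linear in the prime case.

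\begin{lemma}\label{diameter}
Let $W$ be prime and $m=|W|\geq4$.
\begin{itemize}
\item[(a)] For any chiral edge $e$ and any vertex $i$ of $W$, there is an edge through $i$ at distance at most $m-2$ from $e$.
\item[(b)] Any two chiral edges of $W$ are at distance at most $5m-10$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The edges at distance at most $h$ from $e$ form a connected graph on some set $S_h\subset W$, and $|S_0|=2$. If $S_h\neq W$ then $S_h$ is not a module. By connectedness, some vertex $v\in W\setminus S_h$ then splits one of these edges, and Lemma \ref{triangle}(b) gives $v\in S_{h+1}$. Hence, $S_{m-2}=W$.

(b) We begin with a consequence of Lemma \ref{triangle}(b).
\begin{itemize}
\item[($*$)] If two chiral edges of a triangle are both split by their opposite vertices then their distance is at most 2.
\end{itemize}
The main step is the following assertion.
\begin{itemize}
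\item[($**$)] If all edges of a triangle $ijk$ are chiral and $\chi_{ij}=\chi_{ik}$ then $jk$ is at distance at most $2m-4$ from one of $ij,ik$.
\end{itemize}
To prove it, we write $\chi=\chi_{ij}$ and take a shortest path $jk=e_0,\ldots,e_L$ to an edge through $i$, so that $L\leq m-2$. For $h<L$, we call $e_h$ {\em plain} if both of its vertices are joined to $i$ by edges of colour $\chi$. The edge $e_0$ is plain. The edge $e_{L-1}$ is not, since it is split by $i$ according to Lemma \ref{triangle}(b). Let $e_l$ be the first edge which is not plain. Then, $1\leq l\leq m-3$.

We claim that, for $h<l$, each of the two edges joining $i$ to $e_h$ is at distance at most $h$ from the set $\{ij,ik\}$. This is clear for $h=0$. Let $e_{h-1}=qu$ and $e_h=qv$ be plain. Since they are linked, $v$ splits $qu$, so that $\chi_{vy}\neq\chi$ for some $y\in\{q,u\}$. Lemma \ref{triangle}(c) shows that $iv$ is linked to $iy$, and the claim follows by induction.

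Now, let $e_{l-1}=qu$ and $e_l=qv$. Then,
\[
  \chi_{iq}=\chi_{iu}=\chi\neq\chi_{iv},\qquad \chi_{vq}\neq\chi_{vu}.
\]
If $v$ splits $iq$ then $qv$ and $iq$ are at distance at most 2 by ($*$). Otherwise, $\chi_{vq}=\chi_{vi}\neq\chi$. In this case, $qv$ is linked to $iv$ by Lemma \ref{triangle}(c), and $\chi_{vu}\neq\chi$ by Lemma \ref{triangle}(d). Thus, the triangle $iuv$ has three colours, and $iv$ and $iu$ are at distance at most 2 by ($*$). In either case, $e_l$ is at distance at most 3 from $iq$ or $iu$. The distance from $jk$ to $\{ij,ik\}$ is therefore at most $l+3+(l-1)\leq2m-4$, which proves ($**$).

Next, consider two chiral edges of one triangle to which ($*$) does not apply. The triangle then satisfies the hypotheses of ($**$). If it is not monochromatic then $ij$ and $ik$ are linked, so that its edges are at mutual distance at most $2m-3$. If it is monochromatic then ($**$) applies to each of its edges, and their mutual distances are at most $4m-8$. Accordingly, any two chiral edges with a common vertex are at distance at most $4m-8$. Combination with (a) gives the bound $(m-2)+(4m-8)$.
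\end{proof}

\subsection{The exclusion of cyclic triangles}

A monochromatic triangle contains no links, so that its own link relations do not prevent it from being cyclic. In a prime set, this is achieved by the surrounding triangles.

\begin{lemma}\label{cyclic}
If $W$ is prime and $|W|\geq4$ then every orientation of $W$ which obeys the link relations is coherent.
\end{lemma}

\begin{proof}
By Lemma \ref{triangle}(e), all triangles which are not monochromatic are coherent, and it suffices to exclude cyclic triangles. Suppose that there is one. We label its vertices by $1,2,3$ modulo 3, so that
\[
  b_{i,i+1}=\gamma,\qquad b_{i+1,i}=\gamma',\qquad \gamma\neq\gamma',
\]
and denote its colour by $\chi$. We first establish the following assertion.
\begin{itemize}
\item[($\dagger$)] If a fourth vertex $v\in W$ splits an edge of a cyclic triangle then $v$ is joined to exactly two of its vertices by edges of the colour of the triangle, and it forms a cyclic triangle with these two vertices.
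\end{itemize}
If $\chi_{vi}=\chi\neq\chi_{vj}$ for some $i,j\in\{1,2,3\}$ then Lemma \ref{triangle}(a) gives $b_{iv}=b_{ij}$. If $vi$ were the only one of the edges $v1,v2,v3$ of colour $\chi$, we would obtain $\gamma=b_{iv}=\gamma'$, which is false. If there are exactly two such edges then the same relation shows that $v$ may replace the third vertex, as asserted. There cannot be three, since $v$ splits an edge. It remains to exclude the case in which there are none.

In that case, the three triangles through $v$ are coherent. With $\alpha_i=b_{iv}$ and $\beta_i=b_{vi}$, their equations in the direction $v$ read
\begin{equation}\label{kappa}
\begin{aligned}
  \kappa&:=\gamma^2-\delta_v\gamma=(\gamma-\alpha_i)(\gamma-\beta_{i+1}),\\
  \kappa'&:=\gamma'^2-\delta_v\gamma'=(\gamma'-\alpha_{i+1})(\gamma'-\beta_i),\qquad i=1,2,3.
\end{aligned}
\end{equation}
If $\kappa=\kappa'=0$ then three of the six functions $\alpha_i,\beta_i$ equal $\gamma$ and the other three equal $\gamma'$. Since 3 is odd, some pair $\{\alpha_i,\beta_i\}$ equals $\chi$, contrary to our assumption. On reversing the labelling of the triangle if necessary, we may therefore assume that $\kappa\neq0$ and define the meromorphic functions
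\[
  \rho_i=\frac{\gamma-\alpha_i}{\gamma-\alpha_{i+1}}=\frac{\gamma-\beta_{i+2}}{\gamma-\beta_{i+1}}.
\]
We compute $\delta_1\kappa$ in two ways. Definition (\ref{tp}) implies that $[\delta_1,\delta_v]=t_{1v}(\delta_v-\delta_1)$. Since $\delta_1\gamma=\gamma^2$, the definition of $\kappa$ gives
\[
  \frac{\delta_1\kappa}{\kappa}=2\gamma+t_{1v}=2\gamma+\alpha_1+\beta_1.
\]
On the other hand, $\kappa=(\gamma-\alpha_2)(\gamma-\beta_3)$, and (\ref{darboux}) for the triangles $12v$ and $13v$ states that
\[
  \delta_1\alpha_2=\alpha_2^2-(\alpha_2-\gamma')(\alpha_2-\alpha_1),\qquad
  \delta_1\beta_3=\beta_3^2-(\beta_3-\beta_1)(\beta_3-\gamma').
\]
Consequently,
\begin{align*}
  \frac{\delta_1(\gamma-\alpha_2)}{\gamma-\alpha_2}&=\gamma+\alpha_1+(\gamma-\gamma')(\rho_1-1),\\
  \frac{\delta_1(\gamma-\beta_3)}{\gamma-\beta_3}&=\gamma+\beta_1+(\gamma-\gamma')(\rho_2-1).
\end{align*}
Comparison yields $\rho_1+\rho_2=2$. By cyclic symmetry, $\rho_2+\rho_3=\rho_3+\rho_1=2$ as well, so that all $\rho_i$ equal 1. Hence, $\alpha_i$ and $\beta_i$ are independent of $i$, and $v$ splits no edge of the triangle. This contradiction proves ($\dagger$).

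Finally, suppose that a triangle $1qu$ is cyclic of colour $\chi$ and that $qu$ is linked to $qv$. By Lemma \ref{triangle}(b), $v$ splits $qu$ and $u$ splits $qv$. The first property shows that $v\neq1$, and the second that $\chi_{uv}\neq\chi$. By ($\dagger$), the triangle $1qv$ is cyclic of colour $\chi$. Thus, no path which starts at the edge $23$ can reach an edge through the vertex 1. This contradicts Lemma \ref{diameter}(a).
\end{proof}

\subsection{Sufficiency of the chain equations}

We now assemble the preceding lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ be non-constant and satisfy (i) and (ii). Its irreducible factors involve disjoint sets of variables, and it suffices to show that each factor is determinantal. Each factor is non-degenerate in its own variables. A factor with at most three variables is determinantal by Theorem \ref{integration}, because there are no triangles. Any other factor inherits (i) and the chain equations of length at most $10n$, since it is obtained from $\tau$, up to a non-zero constant, by assigning values to the remaining variables. We apply Sections 4.1--4.4 to such a factor.

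If it is not determinantal then, by Theorem \ref{integration}, there is a minimal set $W$ without a coherent orientation, and $m=|W|$ satisfies $4\leq m<n$. By Lemma \ref{module}, $W$ is prime. In view of Lemma \ref{cyclic}, we arrive at a contradiction if we find an orientation of $W$ which obeys the link relations.

If $W$ has no chiral edges then there are no such relations. Otherwise, we fix a chiral edge $e_0$. By Lemma \ref{diameter}, the link graph has a spanning tree in which every node is at distance at most $5m-10$ from $e_0$. We choose $s(e_0)$ arbitrarily and define $s(e)$ for all other chiral edges by applying (\ref{link}) along the tree. This is an orientation of $W$.

Any further link $e,e'$ and the tree paths from $e_0$ to $e$ and $e'$ make up a closed chain of length at most $2(5m-10)+1<10n$. All factors in its chain equation are non-zero, and this equation states that the product of the ratios in (\ref{link}) along the chain is 1. Since (\ref{link}) holds along the tree, it also holds for $e,e'$.
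\end{proof}

\section{Quadratic forms and odd cycles}

It is natural to ask whether the long chains may be replaced by other equations of small degree. It turns out that quadratic forms already rule this out.

\subsection{Determinantal quadratic forms}

The {\em graph} of a multi-affine quadratic form $q=\sum_{i<j}c_{ij}x_ix_j$ consists of the edges $ij$ with $c_{ij}=c_{ji}\neq0$. The distinction between the two coranks in the following proof was used by Aravind and Joglekar \cite{AravindJoglekar15} for the second elementary symmetric polynomial in four variables.

\begin{theorem}\label{bipartite}
A multi-affine quadratic form with bipartite graph is determinantal. Conversely, the graph of a determinantal quadratic form of rank at least 5 is bipartite.
\end{theorem}

\begin{proof}
Suppose that all edges join a set $S$ to its complement $T$. We adjoin a root $x_0$ and apply Lemma \ref{param} with $a=0$, $c=1$ and
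\[
  \calC^{0i}=1,\qquad \calC^{ij}=-c_{ij},\qquad \calC^{j0}=1,\qquad i\in S,\quad j\in T,
\]
all other entries being zero. The matrix $\calC Y$ is nilpotent, so that $P=1$. The series $\calM=\calC-\calC Y\calC+\calC Y\calC Y\calC-\cdots$ gives $M^{00}=-q$. Thus, $x_0+q$ is determinantal and, hence, so is $q$.

Conversely, let $q=\det(\Asf+\Bsf X)$ have rank at least 5 and let $r$ be the corank of $\Asf$. Constant row and column operations lead to
\[
  q=c\det\begin{pmatrix}L_{11}&L_{12}\\ L_{21}&1+L_{22}\end{pmatrix}
   =c\det(1+L_{22})\det\big(L_{11}-L_{12}(1+L_{22})^{-1}L_{21}\big),
\]
where $c\neq0$ and $L_{11}$ has size $r\times r$. The blocks form a matrix $L$ of linear forms in which the coefficient matrix of each variable has rank at most one. Since $q$ vanishes to order exactly two at the origin, $r$ is 1 or 2.

If $r=2$ then $q=c\det L_{11}$ has rank at most 4, which is excluded. If $r=1$ then comparison of the linear and quadratic terms gives $L_{11}=0$ and $q=-cL_{12}L_{21}$. A matrix of rank at most one with vanishing top left entry has a vanishing first row or first column. Hence, no variable occurs in both $L_{12}$ and $L_{21}$, and the graph of $q$ is bipartite.
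\end{proof}

\subsection{The degree of the defining equations}

An odd cycle is not bipartite, but it becomes so on removal of any edge. This determines the order of growth of $D(n)$.

\begin{theorem}\label{degree}
Let $m$ be odd and $5\leq m\leq n$. The form
\[
  q_m=x_1x_2+x_2x_3+\cdots+x_mx_1
\]
does not belong to $\calV_n$, but it is a zero of every polynomial of degree less than $m$ which vanishes on $\calV_n$. Consequently,
\begin{equation}
  2\lceil n/2\rceil-1\leq D(n)\leq60n,\qquad n\geq5.
\end{equation}
\end{theorem}

\begin{proof}
The Hessian of $q_m$ with respect to $x_1,\ldots,x_m$ has the eigenvalues $2\cos(2\pi k/m)$. These are non-zero since $m$ is odd. Thus, $q_m$ has rank $m$, and Theorem \ref{bipartite} shows that $q_m\notin\calV_n$.

Let $F$ vanish on $\calV_n$ and consider its restriction to the linear space of forms
\begin{equation}\label{cycleform}
  q=c_1x_1x_2+c_2x_2x_3+\cdots+c_mx_mx_1.
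\end{equation}
By Theorem \ref{bipartite}, the restriction vanishes on each hyperplane $c_i=0$ and is therefore divisible by $c_1\cdots c_m$. If $\deg F<m$, it vanishes identically, so that $F(q_m)=0$. The lower bound is obtained by choosing the largest admissible $m$. The upper bound follows from Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $m$ be odd and $5\leq m\leq n$. The numbers
\[
  A_\emptyset=1,\qquad A_{\{i\}}=2,\qquad A_{\{i,i+1\}}=m,\qquad i=1,\ldots,m,
\]
where $i+1$ is taken modulo $m$ and all other $A_I$ vanish, are not the principal minors of a complex $n\times n$ matrix. They satisfy every polynomial relation of degree less than $m$ between such minors. In particular, the conjecture of Lin and Sturmfels fails for every $n\geq13$.
\end{corollary}

\begin{proof}
The generating polynomial (\ref{generating}) of these numbers is
\[
  \frac1m\,q_m(1+mx_1,\ldots,1+mx_m).
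\]
It is the image of $q_m$ under a linear automorphism of $\C^{2^n}$ which preserves $\calV_n$. Moreover, homogenisation with respect to $A_\emptyset$ turns a relation between principal minors into a polynomial of the same degree which vanishes on $\calV_n$. Hence, Theorem \ref{degree} applies. The choice $m=13$ gives (\ref{thirteen}).
\end{proof}

\begin{remark}
The odd cycle is visible in the chain equations. For $\tau=x_0+q$ with $q=\sum c_{ij}x_ix_j$, one has $w_i=\partial_iq$ and $H_{ij}=c_{ij}^2$, so that
\[
  N(ij,ik)=-2\sgn(j-i)\,c_{ij}^2c_{ik}.
\]
For the form (\ref{cycleform}) and the chain which runs once around the cycle, the two sides of (\ref{chain}) differ by the factor $(-1)^m$. If $m$ is odd, the chain equation therefore reduces to $(c_1\cdots c_m)^3=0$. We also note that a non-determinantal example with $n=5$, whose non-zero minors of order two form a pentagon, appears in \cite[Section 3]{AV22}.
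\end{remark}

\section{Perspectives}

We have shown that the obstruction to passing from four variables to $n$ variables lies entirely in the signs of the square roots of the hyperdeterminants (\ref{hyperdet}). For symmetric matrices, which constitute the discrete CKP case of \cite{BobenkoSchief15b}, these hyperdeterminants vanish and there is nothing to choose. This accounts for the contrast between Oeding's description by quartics and the linear growth of $D(n)$.

Several questions remain. We have not tried to optimise the constant 60, and the exact value of $D(n)$ is unknown. In particular, our argument does not decide whether degree 12 suffices for $5\leq n\leq12$. Furthermore, Theorem \ref{main} is a set-theoretic statement, as is the conjecture of Lin and Sturmfels, and it does not provide generators of the prime ideal of $\calV_n$. Finally, it would be interesting to know whether the principal minors of quaternionic Hermitian matrices admit a similar description in terms of the corresponding reduction of the $M$-system.

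\end{document}
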